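# Antimatroid sorting with leading constant 1+ε

Claude

*Autonomous unpublished manuscript*

## Abstract

In antimatroid sorting, an unknown total order is promised to be one of the $N$ basic words of a given antimatroid $A$, and must be identified by comparisons. Berendsohn [2025] solved this problem with $O(\log N)$ comparisons in time $O(t+\log N)$, where $t$ is the time needed to traverse $A$ once. This matches the depth $\mathrm{OPT}(A)$ of the best decision tree up to an unspecified constant factor.

We reduce this factor to $1+\varepsilon$. For every fixed $\varepsilon>0$, we give a Las Vegas algorithm with the same asymptotic running time that makes at most $(1+\varepsilon)\,\mathrm{OPT}(A)$ comparisons in expectation. The bound holds for every antimatroid and has no additive term. We also show that the running time must depend on $\varepsilon$: with black-box access to $A$, the number of queries per element must be doubly exponential in $1/\varepsilon$.

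## 1 Introduction

Prior knowledge can make sorting cheaper. Suppose the order of $n$ elements is known to belong to a set of $N$ permutations. Then $\log N$ comparisons are necessary in the worst case (logarithms are binary). This is the *information-theoretic bound (ITB)*. Fredman [6] showed that $\log N+2n$ comparisons suffice, if running time is ignored.

The best-studied case is that of the linear extensions of a partial order. Here $O(\log N)$ comparisons suffice [13], and they can be chosen in polynomial time [12] and even in optimal time [7, 9]. Berendsohn [2] extended the last result to *antimatroids*, in which each element becomes available once the set of its predecessors satisfies an arbitrary monotone condition. The antimatroid is accessed through a *candidate data structure (CDS)*, which reports elements as they become available. If the CDS takes total time $t$, his algorithm makes $O(\log N)$ comparisons in time $O(t+\log N)$.

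In this paper, we study the constant in the number of comparisons. The ITB is not the right benchmark for this. Take the partial order on three elements with one comparable pair, and put $j$ copies in series. Then $\log N=j\log 3$, but $2j$ comparisons are required. We therefore compete with $\mathrm{OPT}(A)$, the minimum depth of a comparison tree that sorts the antimatroid $A$. This tree may depend on all of $A$ and may take any amount of time to construct. Our main result is the following.

**Theorem 1.** *For every $\varepsilon>0$ there is a Las Vegas algorithm that, given a CDS for an antimatroid $A$ and a bound $t$ on its total time, sorts every basic word of $A$ with at most*
$$(1+\varepsilon)\,\mathrm{OPT}(A)$$
*comparisons in expectation. It always runs in time $O_\varepsilon(t)+O(\log N)$ and always makes $O_\varepsilon(\log N)$ comparisons.*

For fixed $\varepsilon$, both worst-case guarantees of [2] are thus retained. For precedence formulas, elementary ranking conditions, vertex search orders and perfect elimination orders, $t$ is linear in the input size [2]. In each of these cases, Theorem 1 gives optimal running time and leading constant $1+\varepsilon$.

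Along the way, we obtain a deterministic bound. Let $k\le 2\log N$ be the number of elements that are not *bottlenecks* (see Section 2).

**Theorem 2.** *For every $\varepsilon\in(0,1)$, an antimatroid can be sorted deterministically with $(1+\varepsilon)\log N+O(k/\varepsilon)$ comparisons in time $O(t+\log N)+O_\varepsilon(n)$.*

Ideally, one would like $(1+o(1))\,\mathrm{OPT}(A)$ comparisons in time $O(t+\log N)$, with absolute constants. We show that a linear number of black-box queries cannot give this ratio. An *availability query* names a set $X$ and returns all elements available after $X$. It can simulate a CDS operation, even if operations may be undone.

**Theorem 3.** *There is a constant $\gamma>0$ such that, for every sufficiently large $K$, there is a family of antimatroids with $t+\log N=O(n)$ and the following property. Every Las Vegas algorithm that accesses them through at most $Kn$ availability queries in expectation needs at least*
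$$\Big(1+\frac{\gamma}{\log\log K}\Big)\,\mathrm{OPT}(A)$$
*comparisons in expectation on some instances with arbitrarily large $\mathrm{OPT}(A)$.*

**Overview.** We cut the unknown order approximately into blocks of constant size, using very few comparisons, and sort each block with an optimal decision tree. A small fraction of the elements are *late*: they belong after the end of their block. These cause two difficulties.

First, we cannot afford to identify the late elements beforehand. Consider the antimatroid on $\{1,\dots,n\}$ in which $i$ is available when at most one of $1,\dots,i-1$ is missing. It can be sorted with $n-1$ comparisons. But any single element can be moved from the identity order to the end, so finding the last element already takes $n-1$ comparisons. We instead show that optimal trees can be made to tolerate late elements (Section 4.2).

Second, inserting the late elements may cost a constant fraction of $\mathrm{OPT}(A)$. We prove a lower bound in which the cost of elements that wait very long *adds* to the optimal costs of the blocks (Section 3). Elements with intermediate waiting times are made negligible by choosing the block size at random (Section 4.4).

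**Related work.** For partial orders, Cardinal, Fiorini, Joret, Jungers and Munro [4] achieved $(1+\varepsilon)\log N+O_\varepsilon(n)$ comparisons in time $O(n^{2.5})$. This is the closest precursor of Theorem 2. Work on balanced pairs, from Kahn and Saks [13] to recent progress such as [1], bounds the ratio $\mathrm{OPT}/\log N$ for partial orders. Other recent work concerns preprocessing time [10, 16] and selection [3].

Several of our tools are borrowed. Applying optimal decision trees to tiny subproblems, in order to compete with an unknown optimum, follows Pettie and Ramachandran [15]. Our use of soft heaps adapts the selection algorithm of Kaplan, Kozma, Zamir and Zwick [14]. The random choice of scale is a form of the shifting technique [8].

## 2 Preliminaries

**Antimatroids.** We use the formalism of [2]. An antimatroid $A$ on a set $\Sigma$ of size $n$ is given by monotone functions $p_x\colon 2^{\Sigma\setminus\{x\}}\to\{0,1\}$. An element $x\notin X$ is *available at* $X$ if $p_x(X)=1$. A *word* of $A$ is a sequence of distinct elements, each available at the set of its predecessors. It is *basic* if it contains all of $\Sigma$. The input antimatroid has $N\ge1$ basic words. The unknown one is $\pi$, and $\prec$ is its order relation.

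A set is *feasible* if it is the set of letters of a word. By monotonicity, each set $S$ has a unique maximal feasible subset $\operatorname{bas}(S)$. It is reached from any feasible subset of $S$ by repeatedly adding available elements of $S$, in any order. For feasible $X\subseteq Y$, the *minor* $A[X,Y]$ is the antimatroid on $Y\setminus X$ with the functions $S\mapsto p_x(X\cup S)$. It has at least one basic word.

**Candidate data structures.** A CDS maintains a feasible set $X$. Initialization sets $X=\emptyset$ and reports the available elements. The operation $\mathtt{step}(x)$ adds an available element $x$ to $X$ and reports the newly available elements; we say that $x$ is *taken*.

The CDS is a deterministic word RAM program, and $t\ge n$ bounds its total time on every valid sequence of operations. By logging its writes, we can interrupt it and undo operations with constant-factor overhead. The bound $t$ does not cover undone operations, so we account for those separately.

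**Layers.** The first *layer* consists of the elements available at $\emptyset$. Each further layer consists of the elements available at the union of the previous ones. Listing the layers in order gives a basic word, the *layer word*, in time $O(t)$. A *bottleneck* is an element that is alone in its layer, and $k$ is the number of other elements. We use two facts from [2, Section 5.1]:

- In every basic word, a bottleneck precedes all elements of later layers.
- $k\le 2\log N$.

If $k=0$, there is nothing to sort, so we assume $k\ge1$. We also add a *sentinel* that requires all other elements. This changes none of $N$, $k$ and $\mathrm{OPT}(A)$.

**Decision trees.** For a set $\mathcal T$ of permutations, $\mathrm{OPT}(\mathcal T)$ is the minimum depth of a comparison tree that distinguishes its members.

Suppose $\Sigma$ is partitioned into cells, $\mathcal T_0$ is a set of orders of the cells, and $\mathcal T_i$ is a set of orders of the $i$-th cell. Let $\mathcal T$ consist of all permutations obtained by choosing one order from each of these sets. Then
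$$\mathrm{OPT}(\mathcal T)\ge\sum_{i\ge0}\mathrm{OPT}(\mathcal T_i).\tag{1}$$
Indeed, each comparison concerns only one $\mathcal T_i$, and an adversary can answer so that the optimum of that set drops by at most one. In particular, for feasible sets $X_0\subseteq\dots\subseteq X_s$,
$$\mathrm{OPT}(A[X_0,X_s])\ge\sum_{i=1}^s\mathrm{OPT}(A[X_{i-1},X_i]).\tag{2}$$

**Soft heaps.** We use Chazelle's soft heap [5] in the form stated in [14, Section 2]. With error parameter $\eta\le1/2$, it supports insertions and extractions in amortized time $O(\log(1/\eta))$. It may *corrupt* items by increasing their keys. After $I$ insertions, at most $\eta I$ of the items in the heap are corrupt. An extraction removes an item of smallest current key. Items become corrupt only after such a removal, and are then reported.

## 3 Waiting times

Let $\operatorname{pos}(x)$ be the position of $x$ in $\pi$. Let $r(x)$ be the length of the shortest prefix of $\pi$ at which $x$ is available. The *waiting time* of $x$ is
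$$w(x)=\operatorname{pos}(x)-r(x)\ge1.$$
The results of this section hold for any basic word $\pi$.

### 3.1 A lower bound

**Lemma 4.** *Cut $\pi$ into intervals, called cells, of size at most $H$. Let $Y_i$ be the union of the first $i$ cells, and let $V$ be a set of elements that each form a cell by themselves. Then*
$$\mathrm{OPT}(A)\ \ge\ \sum_i\mathrm{OPT}(A[Y_{i-1},Y_i])+\sum_{x\in V}\log\frac{w(x)}{8H}.$$
*Moreover, the second sum is at most $\log N$.*

*Proof.* For $x\in V$, let $i_x$ be the index of its cell, and let $j_x<i_x$ be minimal such that $x$ is available at $Y_{j_x}$. Then $w(x)\le(i_x-j_x)H$.

Give the cell of each $x\in V$ a real *time* in $(j_x,i_x)$. Give every other cell its index as a fixed time. Sort the cells by time, ignoring the null set of ties, and let $\mathcal T_0$ be the set of cell orders that arise.

No cell has a time larger than its index. Hence a cell with fixed time $i$ comes after all of $Y_{i-1}$, and each $x\in V$ comes after all of $Y_{j_x}$. By monotonicity, we obtain a basic word from any order in $\mathcal T_0$ together with any basic words of the minors $A[Y_{i-1},Y_i]$. By (1), it remains to bound $|\mathcal T_0|$ from below.

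The time vectors form a box of volume at least $\prod_{x\in V}w(x)/H$. If there are $s$ cells, the fixed times divide $(0,s+1)$ into gaps. A gap of length $\ell$ contains $\ell-1$ of the indices $i_x$.

A cell order prescribes which elements of $V$ fall into each gap, and in which order. A gap of length $\ell$ that receives $v\ge1$ elements contributes a factor of at most $\ell^v/v!\le e^\ell$ to the volume of that order. The gaps that receive elements have total length at most $2|V|$. Each order therefore has volume at most $e^{2|V|}\le 8^{|V|}$, and $|\mathcal T_0|\ge\prod_{x\in V}w(x)/(8H)$. ∎

**Corollary 5.** *Every $V\subseteq\Sigma$ satisfies $\sum_{x\in V}\log w(x)\le\log N+3|V|$. For $L\ge64$,*
$$\sum_{x:\,w(x)>L}\log w(x)\le2\log N\qquad\text{and}\qquad|\{x:w(x)>L\}|\le\frac{2\log N}{\log L}.$$

*Proof.* Take $H=1$. For the second part, use that $3\le\frac12\log w(x)$ when $w(x)\ge64$. ∎

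**Remark.** Corollary 5 is essentially the interval-order bound behind the algorithms in [2, 7, 9]. Lemma 4 adds the optimal costs of the cells to it.

### 3.2 Completing a sorted subsequence

From now on, fix $\varepsilon\in(0,1)$.

**Lemma 6.** *A sorted list can be maintained under removal of its first element and insertion of arbitrary elements. An insertion at rank $i$ uses $(1+\varepsilon)\log i+O(1/\varepsilon)$ comparisons and amortized time $O(\log i)+O_\varepsilon(1)$. Removals, and initialization from a sorted sequence, use no comparisons and amortized time $O_\varepsilon(1)$ per element.*

*Proof.* Let $a=2^{\lceil2/\varepsilon\rceil}$, and store the list in the leaves of an $(a,2a)$-tree. Each node keeps an array of its children and the largest element below it.

To insert $x$, climb from the leftmost leaf until reaching the root or an internal node whose largest element exceeds $x$. Then descend by binary searches. If the climb ends at height $h$, this uses at most $h(2+\log a)$ comparisons. For $h\ge2$, we passed a subtree with at least $a^{h-1}$ leaves, all smaller than $x$. Thus $h\le1+\log i/\log a$, which gives the bound.

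Rebalancing takes an amortized constant number of node operations per update [11]. Each takes time $O(a)$ and no comparisons. ∎

**Lemma 7.** *Given the sorted order of $\Sigma\setminus U$, we can compute $\pi$ in time $O(t+\log N)+O_\varepsilon(n)$, using at most $(1+\varepsilon)\log w(x)+O(1/\varepsilon)$ comparisons for each $x\in U$.*

*Proof.* Initialize the list of Lemma 6 with $\Sigma\setminus U$. Whenever the CDS reports an element of $U$, insert it. Repeatedly remove the first element of the list, output it, and take it.

The next element of $\pi$ is always available, so it is in the list and is its first element. An element $x\in U$ is inserted after $r(x)$ outputs, hence at rank at most $w(x)$. The time bound follows from Corollary 5. ∎

*Proof of Theorem 2.* The bottlenecks appear in sorted order in the layer word. Apply Lemma 7 to the other $k$ elements, and then apply Corollary 5. ∎

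## 4 Matching the optimal decision tree

The algorithm of Theorem 1 has three stages.

1. Compute an approximate division of $\pi$ into blocks (Section 4.1).
2. Sort the elements that are not late, block by block (Sections 4.2 and 4.3).
3. Insert the remaining elements with Lemma 7.

### 4.1 Skeletons

An *$m$-skeleton* is an ordered partition of $\Sigma$ into *blocks* of size at most $m$. Some blocks contain a designated *pivot*. If $q$ is a pivot, then every $x\preceq q$ must lie in the block of $q$ or in an earlier block.

An element $x$ is *punctual* if its block has a pivot $q$ and $x\preceq q$. Otherwise it is *late*. Let $\Lambda$ be the set of late elements; the skeleton does not reveal this set. Note that a pivot precedes all elements of later blocks. In particular, the pivots are sorted.

**Lemma 8.** *For every $\delta\in(0,1)$ there is an $m=m(\delta)$ such that a randomized algorithm computes an $m$-skeleton in time $O_\delta(t)$, with the following properties.*

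1. *The number of comparisons and $|\Lambda|$ are both $O(\delta\log N)$ in expectation, and are always $O_\delta(k)$.*
2. *At most $2k$ blocks have more than one element.*
3. *The sentinel is a pivot.*

*Proof.* Set
$$G=2^{\lceil1/\delta\rceil},\qquad\eta=\delta/G,\qquad\rho=\eta/\log(1/\eta),\qquad m=2^{12\lceil1/(\rho\delta)\rceil}.$$

*Segments.* Scan the non-bottlenecks of the layer word from left to right. Each claims the first $G$ unclaimed bottlenecks to its right, or as many as remain. The sentinel is never claimed. Cut the layer word into *segments* after each unclaimed bottleneck, and call that bottleneck the *end* of its segment.

Claims do not cross cuts. Hence the segments with more than one element have total size at most $(G+2)k\le4G\log N$. If $e$ is the end of a segment, every $x\preceq e$ lies in that segment or an earlier one.

Call $x$ a *stray* if it comes after the end of its segment in $\pi$. We claim that there are at most $\log N/\log G\le\delta\log N$ strays.

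Let $x_1,\dots,x_h$ be the strays, in the order of the layer word. None is a bottleneck or lies in the last segment, so each has claimed $G$ bottlenecks. Choose one of them, $b_i$, for each $x_i$. Then $b_1\prec\dots\prec b_h$ and $b_i\prec x_i$.

Now write down $\pi$, skipping letters already written. Immediately after $b_i$, insert all unwritten letters of the layer word up to and including $x_i$. Every letter then follows all its predecessors in $\pi$ or all its predecessors in the layer word, so the result is a basic word. No bottleneck is inserted early, and $b_i$ is the last bottleneck before $x_i$. Different choices thus give different words, and $G^h\le N$.

*Rounds.* We take the segments in order. A segment of size at most $m$ becomes a block, with its end as pivot. Its late elements are its strays.

A longer segment, with end $e$, is taken in *rounds* of $m$ elements; the last round may be shorter. Only elements of the current segment are considered. Each round forms a block and starts with an empty soft heap with parameter $\eta$.

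- Elements available at the start of the round are called *carried*. They are marked *free*.
- Elements that become available during the round are called *new*. Each is sampled independently with probability $\rho$. A sampled element $x$ is compared with $e$, and is inserted into the heap if $x\preceq e$. All other new elements are marked free.
- If there is an untaken free element, take it. Otherwise extract an item from the heap, take it unless it is already taken, and mark the newly corrupt items free.

Some element of an unfinished segment is always available, so the process cannot get stuck. The pivot of the round is its largest extracted item. If nothing is extracted, the block has no pivot.

To see that pivots are valid, suppose $x$ is extracted, and let $y$ be the first untaken element of $\pi$. If $y\prec x$, then $y$ is available and belongs to the current segment. Since no free element is left, $y$ is in the heap and is not corrupt. This contradicts the choice of $x$. So all elements preceding $x$ have already been taken.

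*Carried elements.* Let $n'\le4G\log N$ be the total size of the long segments. There are $R\le2n'/m\le k$ rounds. At most $k$ segments have more than one element, so property 2 follows.

Let $\kappa$ be the number of elements that are ever carried. The order in which we take the elements is a basic word; consider waiting times in that word. A carried element with waiting time at most $\sqrt m$ is among the first $\sqrt m$ elements of its round. By Corollary 5,
$$\kappa\le R\sqrt m+\frac{4\log N}{\log m}=O\Big(\frac{\log N}{\log m}\Big),\tag{3}$$
where we used $G\le\log m$.

*New elements.* Condition on the history before a round. Let $\Theta$ consist of $-\infty$ and the first $m$ untaken elements of $\pi$ (or all of them, if fewer remain). Let $q$ be the pivot of the round, or $-\infty$ if there is none. Since the pivot is valid, $q\in\Theta$.

For $\theta\in\Theta$, let $a(\theta)$ count the new elements $x$ with $\theta\prec x\preceq e$. Let $b(\theta)$ count the sampled ones among them. For fixed $\theta$, each such element multiplies $\exp(\rho a(\theta)/2-b(\theta))$ by a factor of conditional expectation
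$$\exp(\rho/2)\,\big(1-\rho+\rho\exp(-1)\big)\le1.$$
So this exponential has expectation at most $1$ at the end of the round. Summing over $\Theta$ and applying Jensen's inequality gives
$$\mathbb E[a(q)]\le\frac2\rho\big(\mathbb E[b(q)]+\ln(m+1)\big).$$

The items counted by $b(q)$ are still in the heap at the end of the round. Each is either corrupt, or untaken and therefore carried into the next round. Over all rounds, the expected number of insertions is at most $\rho n'$. The expected sum of the values $b(q)$ is thus at most $\eta\rho n'+\mathbb E\kappa$.

Every late element is a stray, is carried, or is counted by $a(q)$ in its round. With (3), we get
$$\mathbb E|\Lambda|\le\delta\log N+\mathbb E\kappa+\frac2\rho\big(\eta\rho n'+\mathbb E\kappa+R\ln(m+1)\big)=O(\delta\log N).$$

Each sampled element costs $O(\log(1/\eta))$ amortized comparisons. The expected total is $O(\eta n')=O(\delta\log N)$. Late elements and comparisons occur only in segments with more than one element, which gives the worst-case bounds.

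Finally, make the sentinel the pivot of the last block. This is valid and creates no late elements. ∎

### 4.2 Sorting one block

The late elements of a block may appear in an order that violates the block's constraints, because they may be made available by elements outside it. An optimal tree for the block can therefore receive answers that fit none of its inputs. The next lemma shows that this costs only one comparison per late element.

**Lemma 9.** *Let $M$ be an explicitly given antimatroid on $S$ with at least one basic word. Let $\prec$ be any total order on $S$, and let $q\in S$. Suppose the elements $x\preceq q$, in increasing order, form a word $\sigma$ of $M$. Given $q$, we can find $\sigma$ with at most*
$$\mathrm{OPT}(M)+|S|-|\sigma|$$
*comparisons, in time depending only on $|S|$.*

*Proof.* Whenever a comparison shows $x\prec y$, add the requirement that $x$ be taken before $y$ becomes available. This keeps the precedence functions monotone, although the resulting antimatroid $M'$ may have no basic word.

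Let $Z$ be the largest feasible set of $M'$, and let $\mathcal W$ be the set of words of $M'$ that use all of $Z$. The word $\sigma$ satisfies every added requirement, so it is a prefix of a member of $\mathcal W$.

If $|\mathcal W|=1$, output the prefix of that word ending at $q$. Otherwise, make the first comparison of an optimal tree for $\mathcal W$, found by exhaustive search. Let $Z'\subseteq Z$ and $\mathcal W'$ be the updated sets.

- If $Z'=Z$, then $\mathcal W'$ consists of the members of $\mathcal W$ that agree with the answer. Hence $\mathrm{OPT}(\mathcal W')\le\mathrm{OPT}(\mathcal W)-1$.
- If $Z'\ne Z$, append one fixed basic word of $M'[Z',Z]$ to each member of $\mathcal W'$. This embeds $\mathcal W'$ into $\mathcal W$, so $\mathrm{OPT}(\mathcal W')\le\mathrm{OPT}(\mathcal W)$.

In both cases, the nonnegative integer $\mathrm{OPT}(\mathcal W)+|Z|-|\sigma|$ decreases. ∎

### 4.3 Sorting all blocks

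We now apply Lemma 9 along a chain of feasible sets. Taking an element far ahead of its true position can make many later blocks harder. We therefore force the chain to return to a prefix of $\pi$ at regular checkpoints.

Fix a skeleton from Lemma 8, with pivots $q_1\prec q_2\prec\cdots$. Let $F_j$ be the block of $q_j$. Let $\bar F_j$ be the union of $F_j$ and all earlier blocks, including those without a pivot.

Set $T=2^{\lceil m^4/\delta\rceil}$, and choose a residue modulo $T$ uniformly at random. The *checkpoints* are the pivots whose index has this residue, together with the sentinel. Let $c_j$ be the first checkpoint with $q_j\preceq c_j$, and define
$$B_j=\{x:x\preceq c_j\},\qquad X_j=\operatorname{bas}(\bar F_j\cap B_j),\qquad X_0=\emptyset.$$
The sets $X_j$ form a chain, and $X_j$ contains every $x\preceq q_j$. If $q_j$ is a checkpoint, then $X_j=B_j$.

**The algorithm.** Restart the CDS, and initialize a list $Q$ as in Lemma 6 with the pivots. Some late elements will be *deferred*, which means inserted into $Q$. Let $D$ be the set of deferred elements currently in $Q$. Iteration $j$ starts with the CDS in state $X_{j-1}$ and proceeds as follows.

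1. If $c_j$ is still in $Q$, remove all entries up to and including it, and record their order. Now $D\cap B_j=\emptyset$. Define
$$S_j=\operatorname{bas}(\bar F_j\setminus D)\setminus X_{j-1},\qquad M_j=A[X_{j-1},X_{j-1}\cup S_j].$$
2. If $|F_j|>1$, try to *read* $M_j$, as described below. On success, apply Lemma 9 to $M_j$ and $q_j$. On failure, sort $F_j$ with at most $m^2$ comparisons.
3. While some $x\in\bar F_j\setminus D$ is available, take it if $x\preceq c_j$, and defer it otherwise. No comparison with $c_j$ is needed if $x$ is punctual or was deferred earlier.

The prefix of $\pi$ ending at $q_j$ is contained in $X_{j-1}\cup S_j$, and $q_j\in S_j$. So Lemma 9 applies, and step 2 determines the punctual elements of $F_j$ and their order. Step 3 brings the CDS to state $X_j$.

To read $M_j$, we run *trials*. A trial takes a word of $M_j$ in the CDS and is then undone. One greedy trial determines $S_j$, and at most $|S_j|!$ further trials determine all words. Reading fails as soon as we find that $|S_j|>2m^2$. It also fails if the CDS spends more than
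$$\tau=\frac{m^2t}{\delta k}$$
time in a single trial. After such a *timeout*, step 3 begins with the letters of the interrupted trial, in the same order, until one of them is deferred.

After the last iteration, the punctual elements are sorted. The deferred elements are sorted among themselves and relative to the pivots. At most $m$ punctual elements lie between consecutive pivots, so we can merge the two sequences with at most $m$ comparisons per deferred element. We then finish with Lemma 7.

**Analysis.** Let
$$g=\sum_{j:\ |X_j\setminus X_{j-1}|\le2m^2}\mathrm{OPT}(A[X_{j-1},X_j]),$$
and let $d$ be the total number of deferred elements.

**Lemma 10.** *The algorithm above runs in time $O_{\varepsilon,\delta}(t)+O(\log N)$, and its number of comparisons is at most*
$$g+(1+\varepsilon)\sum_{x\in\Lambda}\log w(x)+O\big(|\Lambda|/\varepsilon+m^4d+\delta k\big).$$
*For a fixed skeleton, $m^4\,\mathbb E d\le|\Lambda|+4\delta\log N$.*

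*Proof.* Each late element is compared with a checkpoint in step 3 at most once. If $x$ is deferred in iteration $j$, it is available at a subset of $B_j$. Hence
$$r(x)\le\operatorname{pos}(c_j)<\operatorname{pos}(x).\tag{4}$$
All entries of $Q$ come after $c_j$, so $x$ is inserted at rank at most $w(x)$. Every other late element is inserted by Lemma 7. In either case, the insertion costs at most $(1+\varepsilon)\log w(x)+O(1/\varepsilon)$ comparisons. The final merge costs at most $md$.

It remains to consider step 2. Call iteration $j$ *spoiled* if $S_j\not\subseteq B_j$. In that case, take a basic word of $M_j$ and its first letter $x\notin B_j$. The letters before $x$ lie in $X_j$, so $x$ is deferred in this iteration. There are therefore at most $d$ spoiled iterations, and step 2 costs $O(m^4)$ in each.

In an unspoiled iteration, $S_j=X_j\setminus X_{j-1}$, so these sets are disjoint. Every element of $S_j$ that lies outside $F_j$ or comes after $q_j$ is late. There are three cases.

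- If reading succeeds, step 2 costs at most $\mathrm{OPT}(A[X_{j-1},X_j])+|S_j\cap\Lambda|$.
- If it fails because $|S_j|>2m^2$, step 2 costs at most $m^2\le|S_j\cap\Lambda|$.
- If there is a timeout, step 3 repeats the whole interrupted trial, and the CDS spends more than $\tau$ time on it. The operations that are not undone form a single valid sequence. So this case occurs at most $t/\tau$ times, at a total cost of at most $m^2t/\tau=\delta k$.

This proves the bound on comparisons.

Reading is attempted at most $2k$ times. Each attempt, together with Lemma 9, takes time $O_m(\tau)$, for a total of $O_\delta(t)$. We store reported elements by block, so the available elements of $\bar F_j\setminus D$ are found in constant amortized time each. The list operations take time $O(\log N)+O_\varepsilon(n)$ by Corollary 5.

Finally, by (4), an element $x$ is deferred only if one of $w(x)$ fixed positions holds a checkpoint other than the sentinel. This has probability at most $w(x)/T$. Splitting the late elements at waiting time $\sqrt T$ and using Corollary 5 gives
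$$\mathbb Ed\le\frac{|\Lambda|}{\sqrt T}+\frac{4\log N}{\log T}.$$
The last claim follows from the choice of $T$. ∎

The checkpoints allow us to charge both $g$ and the long waiting times to a single copy of $\mathrm{OPT}(A)$.

**Lemma 11.** *Let $H=5Tm^4$. For every $V\subseteq\Sigma$,*
$$g+\sum_{x\in V}\log w(x)\le\mathrm{OPT}(A)+|\Lambda|+2H|V|.$$

*Proof.* Cut $\pi$ into *epochs* after each checkpoint. Assign the $j$-th term of $g$ to the epoch containing $q_j$. An epoch has at most $T$ pivots. It therefore contains at most $Tm$ punctual elements and contributes at most $4Tm^4$ to $g$.

An epoch with more than $H$ elements contains at least $4Tm^4$ late elements. Such epochs contribute at most $|\Lambda|$ in total. The epochs that meet $V$ contribute at most $H|V|$.

Each remaining epoch is the difference of two prefixes of $\pi$ that both occur in the chain $(X_j)$. By (2), its contribution is at most the optimum of its minor. Apply Lemma 4 with these epochs as cells and all other elements as singleton cells. The claim follows since $\log(8H)\le H$. ∎

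### 4.4 Putting things together

We now prove Theorem 1. Let $J=\lceil1/\varepsilon\rceil$ and $L_0=64$. For $s=1,\dots,J$, set
$$\delta_s=\varepsilon^2/\log L_{s-1},\qquad L_s=2^{H_s/\varepsilon},$$
where $H_s$ is the value of $H$ in Lemma 11 for $\delta=\delta_s$. The numbers $L_s$ are increasing and depend only on $\varepsilon$.

Choose $s\in\{1,\dots,J\}$ uniformly at random. Compute a skeleton with $\delta=\delta_s$, and run the algorithm of Section 4.3.

Define
$$W_s=\sum_{x:\ L_{s-1}<w(x)\le L_s}\log w(x),\qquad V_s=\{x:w(x)>L_s\}.$$
These depend on $\pi$ and $s$, but not on the skeleton. By Corollary 5, $\sum_sW_s\le2\log N$, so $\mathbb EW_s\le2\varepsilon\log N$. The same corollary gives $H_s|V_s|\le2\varepsilon\log N$.

Splitting the late elements by waiting time and applying Lemma 11, we obtain
$$
\begin{aligned}
g+\sum_{x\in\Lambda}\log w(x)
&\le|\Lambda|\log L_{s-1}+W_s+g+\sum_{x\in V_s}\log w(x)\\
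&\le\mathrm{OPT}(A)+|\Lambda|(1+\log L_{s-1})+W_s+4\varepsilon\log N.
\end{aligned}
$$

For each $s$, Lemma 8 gives $\mathbb E|\Lambda|=O(\varepsilon^2\log N/\log L_{s-1})$. The right-hand side thus has expectation $\mathrm{OPT}(A)+O(\varepsilon\log N)$. The cost of the skeleton and the error term in Lemma 10 also have expectation $O(\varepsilon\log N)$. Since $\log N\le\mathrm{OPT}(A)$, the expected number of comparisons is $(1+O(\varepsilon))\,\mathrm{OPT}(A)$. Rescaling $\varepsilon$ gives the stated bound.

The running time follows from Lemmas 8 and 10. For the worst-case number of comparisons, note that $g\le\mathrm{OPT}(A)=O(\log N)$ by (2) and Theorem 2. Also $d\le|\Lambda|=O_\varepsilon(k)$, and $\sum_{x\in\Lambda}\log w(x)\le\log N+3|\Lambda|$. Hence every run makes $O_\varepsilon(\log N)$ comparisons. ∎

**Remark.** The constant in $O_\varepsilon(t)$ is a tower of exponentials of height $O(1/\varepsilon)$, so the algorithm is of theoretical interest only. Letting $\varepsilon$ tend to zero slowly gives $(1+O(1/\log^*n))\,\mathrm{OPT}(A)$ expected comparisons in time $O(t\log n)$.

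## 5 Limitations

In this section, we prove Theorem 3. We construct an antimatroid with a hidden set that an optimal tree can exploit, but that is hard to find by queries.

**The construction.** Let $s$ be a power of two with $2\log K\le s<4\log K$. Set
$$d=128s,\qquad a=4\log d,\qquad L=d^4-d^3-d.$$
Let $Z$ be a set of $d$ elements, and let $P\subseteq Z$ have size $s$. The antimatroid $A_P$ on $Z\cup\{y_1,\dots,y_L\}$ has the following rules.

- Elements of $Z$ are always available.
- The element $y_1$ is available at $X$ if $P\subseteq X$ or $|X\cap Z|\ge2s$.
- Each $y_{i+1}$ requires $y_i$.

**Lemma 12.** $\mathrm{OPT}(A_P)\le u$, *where* $u=(d-s)a+s\log(2s)$.

*Proof.* Maintain a sorted array of length $d^4-1$. It holds $d^3-1$ copies of $-\infty$, then the elements known to be $\succeq y_1$, then copies of $+\infty$. Initially, the known elements are $y_1,\dots,y_L$.

Search for each $z\in Z\setminus P$ by binary search. If $z\prec y_1$, we learn this after $\log d$ comparisons and set $z$ aside. Otherwise we insert it, using at most $a$ comparisons. Let $f$ be the number of elements set aside.

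If $f<s$, fewer than $2s$ elements precede $y_1$, so all of $P$ precedes $y_1$. Sort these $f+s$ elements by binary insertion. The total cost is at most
$$(d-s-f)a+f\log d+(f+s)\log(2s)\le u.$$

If $f\ge s$, search for the elements of $P$ in the same way. Under either condition for $y_1$, the final number $f'$ of elements set aside is at least $2s$. After sorting them, the total cost is at most
$$(d-f')a+2f'\log d=(d-f'/2)a\le u.\qquad∎$$

*Proof of Theorem 3.* Put any number $h$ of such antimatroids in series, each with its own set $P$. That is, every element also requires all elements of earlier copies. The result $A$ satisfies $h\le\mathrm{OPT}(A)\le hu$.

Counters give a CDS with total time $O(n)$, and $\log N\le hu=O(n)$, both with absolute constants. For large $K$, each copy has at most $d^4\le2^{s/2}$ elements, so $Kn\le2^sh$.

Choose the instance at random, independently in each copy. Choose $P$ uniformly, and then choose a uniform basic word that starts with the elements of $P$, followed by $y_1$. All resulting words are equally likely, and there are at least $\binom ds\,s!\,L^{d-s}$ of them. Since $L\ge(1-2/d)\,2^a$, the word of one copy has entropy at least
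$$(d-s)a+s\log(127s)-3\ \ge\ u+5.9s-3.\tag{5}$$

A query $X$ *concerns* the first copy that is not contained in $X$. Its answer does not depend on the hidden sets of the other copies. Call it *revealing* if $P\subseteq X$ and $|X\cap Z|<2s$ in the copy it concerns. A query known not to be revealing can be answered without knowing $P$.

Consider one copy, and fix the other copies and the algorithm's random bits. Let $c$ be the number of comparisons within this copy, and let $\nu$ be the number of queries concerning it. Encode its word as follows.

1. Give the index of the first revealing query among these $\nu$, or $0$ if there is none. A prefix-free code does this with at most $2\log(\nu+1)+1$ bits.
2. If there is such a query $X$, use $2s$ bits to specify $P$ as a subset of $X\cap Z$.
3. List the outcomes of the $c$ comparisons.

A decoder can simulate the algorithm, recover the word, and recognize where the code ends. So the code is prefix-free, and its expected length is at least (5). Hence
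$$\mathbb Ec\ge u+3.9s-4-2\,\mathbb E\log(\nu+1).$$

Now average over the fixed data and over all copies. The average of $\mathbb E\nu$ is at most $2^s$. By concavity, the average of $\mathbb E\log(\nu+1)$ is at most $s+1$. The expected total number of comparisons is therefore at least
$$h(u+1.9s-6)\ge h(u+s).$$
Some instance attains this bound. Since $u=O(s\log s)$, its ratio to $\mathrm{OPT}(A)$ is at least $1+s/u=1+\Omega(1/\log\log K)$. ∎

## 6 Conclusion

For every fixed $\varepsilon>0$, antimatroids can be sorted in time $O(t+\log N)$ with an expected number of comparisons within a factor $1+\varepsilon$ of the best decision tree. For black-box algorithms, $\varepsilon$ cannot be replaced by $o(1)$ without increasing the running time.

Three questions remain open. First, our algorithm is randomized, while $\mathrm{OPT}(A)$ refers to deterministic trees. Can Theorem 1 be derandomized? Theorem 2 does this when $\log N/k$ is large, but in general our argument needs the scale $s$ to be independent of the input. Second, can one compete in the same way with the best *randomized* decision tree? Lemma 9 relies on worst-case depth. Third, the necessary dependence on $1/\varepsilon$ lies between a double exponential and a tower, and we do not know where.
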